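\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\Eh}{\widehat{E}}
\newcommand{\HIw}{\mathbf{H}^1_{\mathrm{Iw}}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\Sel}{\mathrm{Sel}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cha}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

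\title[The \v{S}afarevi\v{c}-Tate group by Iwasawa's argument]{The growth of the \v{S}afarevi\v{c}-Tate group at supersingular primes by Iwasawa's argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05 (primary), 11R23 (secondary)}
\keywords{Elliptic curve, supersingular prime, \v{S}afarevi\v{c}-Tate group, signed Selmer group, Iwasawa invariants}

\begin{abstract}
We give a short proof of Sprung's formulas for the order of the $p$-primary \v{S}afarevi\v{c}-Tate group of an elliptic curve over $\Q$ along the $p$-cyclotomic tower. It covers all odd supersingular primes and all isotypical components. The proof is Iwasawa's argument for class numbers with one more relation at each level. It does not use Kobayashi ranks, fine Selmer groups, or the global Iwasawa cohomology of the Tate module.
\end{abstract}

\maketitle

\section{Introduction}

Iwasawa's formula for class numbers in a $\Z_p$-extension rests on one observation. The $p$-class groups of the high layers are quotients $\X/U_n$ of a single module, and $U_n=\Phi_nU_{n-1}$, where $\Phi_n$ is a cyclotomic polynomial \cite[\S13.3]{washington}. Mazur \cite{mazur} extended the theory to \v{S}afarevi\v{c}-Tate groups at ordinary primes. At a supersingular prime the dual Selmer group is not a torsion module, and the growth is of a different kind.

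Formulas for this case were announced by Nasybullin \cite{nasybullin}. They were proved over the cyclotomic $\Z_p$-extension of $\Q$ by Kurihara \cite{kurihara} under extra hypotheses, and by Perrin-Riou \cite{pr03} in general. Kobayashi \cite{kobayashi} identified the constants as Iwasawa invariants of signed Selmer groups when $a_p=0$, and Sprung \cite{sprung} did so for every odd supersingular prime. The proofs of Kobayashi and Sprung split the Selmer group into a fine part and a local part, follow each up the tower, and then recombine them. We show that the splitting is unnecessary: Iwasawa's argument applies to the dual Selmer group as it stands.

To state the result, let $E/\Q$ be an elliptic curve and $p$ an odd prime of good reduction dividing $a_p=p+1-\#E(\mathbb{F}_p)$. Put $K_n=\Q(\zeta_{p^{n+1}})$ and $K_\infty=\bigcup_nK_n$, and write $\Gal(K_\infty/\Q)=\Delta\times\Gamma$ with $\#\Delta=p-1$ and $\Gamma\cong\Z_p$. Fix a character $\eta:\Delta\to\Z_p^\times$. A superscript $\eta$ denotes the $\eta$-component of a $\Z_p[\Delta]$-module. By Kato \cite[Theorem 14.4]{kato} and Rohrlich \cite{rohrlich}, $E(K_\infty)$ has finite rank. Let $r_\infty^\eta$ be the $\Z_p$-rank of $(E(K_\infty)\otimes\Z_p)^\eta$.

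For $*\in\{\sharp,\flat\}$, let $\X_*^\eta$ be the $\eta$-component of the dual of the Selmer group $\Sel^*(E/K_\infty)$ of \cite{pair}, recalled in Definition \ref{signed}. If it is a torsion $\Z_p[[\Gamma]]$-module, its Iwasawa invariants are $\mu_*^\eta$ and $\lambda_*^\eta$. Otherwise we set $\mu_*^\eta=\infty$. Finally, let
\[
q_n=\left\lfloor\frac{p^n}{p+1}\right\rfloor,\qquad
(q_n^\sharp,q_n^\flat)=\begin{cases}(q_n,q_{n+1})&\text{for odd }n,\\(q_{n+1},q_n)&\text{for even }n,\end{cases}\qquad
\delta_\sharp=\begin{cases}1&\text{if }a_p=0,\ \eta\neq1,\\0&\text{otherwise,}\end{cases}
\]
and $\delta_\flat=0$.

\begin{maintheorem}[Sprung]\label{main}
Suppose that the $\eta$- and $\eta^{-1}$-components of $\Sha(E/K_n)[p^\infty]$ are finite for every $n$, and let $p^{e_n^\eta}$ be the order of the $\eta$-component. Choose $*\in\{\sharp,\flat\}$ by the following rule.
\begin{itemize}
\item If $a_p=0$ or $\mu_\sharp^\eta=\mu_\flat^\eta$, take $*=\sharp$ for odd $n$ and $*=\flat$ for even $n$.
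\item Otherwise, take the symbol for which $\mu_*^\eta$ is smaller.
\end{itemize}
Then $\mu_*^\eta$ is finite, and for all large $n$,
\[
e_n^\eta-e_{n-1}^\eta=(p^n-p^{n-1})\mu_*^\eta+\lambda_*^\eta-r_\infty^\eta+q_n^*+\delta_*.
\]
\end{maintheorem}

This is \cite[Main Theorem 3.13]{sprung}.\footnote{We use the numbering of the arXiv version. In its introduction, the words ``even'' and ``odd'' are interchanged in the first growth formula. We follow its Main Theorem 3.13, which agrees with Kurihara's formula (see Section \ref{relation}).} Since $p\nmid\#\Delta$, the case $\eta=1$ is the statement for the layers $\Q_n=K_n^\Delta$ of the cyclotomic $\Z_p$-extension.

Here is the idea. Let $\X$ be the $\eta$-component of the dual of the usual Selmer group over $K_\infty$. We find elements $x_n\in\X$ and submodules $U_n\subset\X$ such that $\X/U_n$ is essentially the dual Selmer group over $K_n$, and
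\[
U_n=\Phi_nU_{n-1}+\langle x_n\rangle,\qquad x_{n+1}=a_px_n-\Phi_nx_{n-1}.
\]
Modulo $x_n$, the first identity is Iwasawa's. So $e_n^\eta-e_{n-1}^\eta$ can be read off from the characteristic series of $\X/\langle x_n\rangle$. As $\X$ has rank one, this series depends \emph{linearly} on $x_n$. The second identity therefore expresses it through the series for $x_0$ and $x_1$. These belong to $\X_\flat^\eta$ and $\X_\sharp^\eta$, apart from a factor that accounts for $\delta_\sharp$.

We quote the finiteness of $r_\infty^\eta$ and the constructions that define $\Sel^\sharp$ and $\Sel^\flat$ (Theorems \ref{points} and \ref{coleman}). These are needed already to state the theorem. Beyond them we use only commutative algebra and the standard Galois cohomology of \cite[Chapter I]{milne}. No result proved in \cite{sprung} or in \cite[\S10]{kobayashi} is used. Neither is the theorem that a signed Selmer group is cotorsion, which under our hypothesis comes out of the argument.

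\medskip\noindent\textbf{Organization of Paper.} Section \ref{local} recalls the Coleman maps and finds generators for their kernels and for the local conditions at every level. Section \ref{ideas} deduces the Main Theorem from a statement of pure algebra, the Step Proposition \ref{step}, which is proved in Section \ref{proofofstep}. Section \ref{relation} compares the proof with earlier ones and says which ideas are borrowed.

\section{The Coleman Maps and Their Kernels}\label{local}

Let $k_n=\Q_p(\zeta_{p^{n+1}})$ for $n\geq-1$, let $k_\infty=\bigcup_nk_n$, and let $\G_n=\Gal(k_n/\Q_p)$. Choose a topological generator $1+X$ of $\Gamma$, and put
\[
\Lambda=\Z_p[[X]],\quad\gm=(p,X),\quad\omega_n=(1+X)^{p^n}-1,\quad\Phi_n=\omega_n/\omega_{n-1},\quad d_n=p^n-p^{n-1},
\]
the last two for $n\geq1$. Thus $\Z_p[\G_n]^\eta=\Lambda/\omega_n$. Several sequences $(t_n)_{n\geq0}$ in $\Lambda$-modules will satisfy the recurrence
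\begin{equation}\label{R}
t_{n+1}=a_pt_n-\Phi_nt_{n-1}\qquad(n\geq1).\tag{R}
\end{equation}
Both coefficients lie in $\gm$, so any solution has $t_n\in\gm^{\lfloor n/2\rfloor}(\Lambda t_0+\Lambda t_1)$.

Pontryagin duals $M^\vee$ carry the contragredient action, so $(M^\vee)^\eta$ is dual to $M^{\bar\eta}$, where $\bar\eta=\eta^{-1}$. Let $T$ be the $p$-adic Tate module of $E$ and $A=E[p^\infty]$. The group $\Eh(k_n)$ of points of the formal group is a $\Z_p$-module of rank $[k_n:\Q_p]$. Its index in $E(k_n)$ is prime to $p$.

\begin{theorem}[{\cite[\S8]{kobayashi} for $a_p=0$; \cite[Theorem 2.2, Lemma 2.3]{pair}}]\label{points}
We have $A(k_\infty)=0$. There are points $c_n\in\Eh(k_n)$, $n\geq-1$, such that for all $n\geq0$ the $\Z_p[\G_n]$-module $\Eh(k_n)$ is generated by $c_n$ and $c_{n-1}$, and
\[
\Tr_{k_{n+1}/k_n}c_{n+1}=a_pc_n-c_{n-1},\qquad\Tr_{k_0/\Q_p}c_0=(a_p-2)c_{-1}.
\]
\end{theorem}

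Local duality identifies $\HIw=\varprojlim_nH^1(k_n,T)$ with $H^1(k_\infty,A)^\vee$. For $c\in\Eh(k_n)$ and $z\in\HIw$, let $(c,z)\in\Z_p$ be the Tate pairing of the Kummer class of $c$ with the $n$-th component of $z$. Define Galois equivariant maps
\[
P_{n,c}:\HIw\to\Z_p[\G_n],\qquad z\mapsto\sum_{\sigma\in\G_n}(c^\sigma,z)\,\sigma,
\]
and abbreviate $P_n=P_{n,c_n}$. The Coleman maps are constructed in \cite{pair} by factoring these.

\begin{theorem}[{\cite[\S5]{pair}}]\label{coleman}
The Coleman maps $\col^\sharp,\col^\flat:\HIw\to\Lambda[\Delta]$ are $\Lambda[\Delta]$-linear, and for all $n\geq0$,
\[
(P_{n,c_n},P_{n,c_{n-1}})\equiv(\col^\sharp,\col^\flat)
\begin{pmatrix}0&1\\-1&-a_p\end{pmatrix}
\begin{pmatrix}a_p&\Phi_1\\-1&0\end{pmatrix}\cdots
\begin{pmatrix}a_p&\Phi_n\\-1&0\end{pmatrix}\pmod{\omega_n}.
\]
\end{theorem}

\begin{definition}\label{signed}
For $*\in\{\sharp,\flat\}$, the group $\Sel^*(E/K_\infty)$ consists of the classes in the $p^\infty$-Selmer group $\Sel(E/K_\infty)$ whose image in $H^1(k_\infty,A)$ is orthogonal to $\ker\col^*$.
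\end{definition}

Let $H=(\HIw)^\eta$. Define $\ell_n:H\to\Lambda$ by $\ell_0=-\col^\flat$, $\ell_1=-\col^\sharp$ and \eqref{R}. On $H$, the right side in Theorem \ref{coleman} has first entry $\ell_0$ for $n=0$, and by induction it equals $(\ell_n,\Phi_n\ell_{n-1})$ for $n\geq1$. Hence
\begin{equation}\label{lift}
\ell_n\equiv P_n\pmod{\omega_n}\qquad(n\geq0).
\end{equation}
This is all we need to know about the Coleman maps.

Let $N_n\subset H$ be the submodule orthogonal to $\Eh(k_n)$. Since $a_p-2$ is a unit, $c_0$ generates $\Eh(k_0)$. For $n\geq1$, the point $c_n$ generates $\Eh(k_n)/\Eh(k_{n-1})$. So \eqref{lift} gives
\begin{equation}\label{N}
N_0=\{z\in H:X\mid\ell_0(z)\},\qquad N_n=\{z\in N_{n-1}:\omega_n\mid\ell_n(z)\}\quad(n\geq1).
\end{equation}

\begin{lemma}\label{image}
Put $b=a_p-\frac{p-1}{a_p-2}\in\Z_p^\times$ if $\eta=1$, and $b=a_p$ otherwise. Then $(\ell_0,\ell_1)$ maps $H$ isomorphically onto $J=\{(f,g)\in\Lambda^2:g(0)=bf(0)\}$.
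\end{lemma}

\begin{proof}
By Theorem \ref{points}, $\Tr_{k_1/k_0}c_1=\bigl(a_p-\frac1{a_p-2}\sum_{\tau\in\Delta}\tau\bigr)c_0$. So $P_1\equiv bP_0\pmod X$ on $H$, and the image lies in $J$.

As $A(k_\infty)=0$, the Kummer map $\Eh(k_n)\otimes\Q_p/\Z_p\to H^1(k_\infty,A)$ is injective. Dually, every $\Z_p$-linear form on $\Eh(k_n)$ is $(\,\cdot\,,z)$ for some $z\in\HIw$. By comparing ranks, $\Eh(k_0)$ is free on $c_0$ over $\Z_p[\Delta]$, and $\Eh(k_n)/\Eh(k_{n-1})$ is free on $c_n$ over $\Z_p[\G_n]/\Phi_n$ for $n\geq1$. The first fact makes $P_0$ surjective. By the second, the values of $P_n$ on the classes orthogonal to $\Eh(k_{n-1})$ are all the elements of $\Z_p[\G_n]$ whose coefficients sum to zero on each coset of $\Gal(k_n/k_{n-1})$. These are the multiples of $\omega_{n-1}$.

Taking $\eta$-components, we find for each $n\geq1$ some $z_n\in N_{n-1}$ with $\ell_n(z_n)\equiv\omega_{n-1}\pmod{\omega_n}$, so that $\ell_n(z_n)/\omega_{n-1}\equiv1\pmod\gm$. By \eqref{N} we have $X\mid\ell_0(z_1)$ and $\omega_1\mid\ell_1(z_2)$. Since $\ell_0/X=(a_p\ell_1-\ell_2)/\omega_1$, it follows that
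\[
\frac1X\begin{pmatrix}\ell_0(z_1)&\ell_1(z_1)\\\ell_0(z_2)&\ell_1(z_2)\end{pmatrix}\equiv\begin{pmatrix}\ell_0(z_1)/X&1\\-1&0\end{pmatrix}\pmod\gm.
\]
This matrix is invertible over $\Lambda$, so the image contains $X\Lambda^2$. As $P_0$ is surjective, the image is $J$.

Finally, $A(k_\infty)=0$ implies that $H/\gm H$ is dual to $H^1(\Q_p,E[p]\otimes\eta)$, and that the corresponding $H^0$ and (by duality) $H^2$ vanish. So $H/\gm H$ has dimension two by the local Euler characteristic formula, and $H$ is a quotient of $\Lambda^2$ by Nakayama's lemma. Since $J$ has rank two, the surjection $H\to J$ is injective.
\end{proof}

\begin{definition}
Let $w_0,w_1\in H$ correspond to $(0,X),(-X,0)\in J$, and define $w_n$ for $n\geq2$ by \eqref{R}.
\end{definition}

\begin{proposition}\label{generators}\leavevmode
\begin{enumerate}
\item[(a)] The kernels of $\col^\flat$ and $\col^\sharp$ on $H$ are generated by $w_0$ and $X^{-\delta_\sharp}w_1$ respectively.
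\item[(b)] $N_n=\Lambda w_n+\Lambda w_{n+1}$ for all $n\geq0$. In particular, $\bigcap_nN_n=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $b=0$ exactly when $\delta_\sharp=1$. So (a) and the case $n=0$ of (b) can be read off from $J$. Next,
\[
\begin{pmatrix}\ell_n(w_n)&\ell_{n+1}(w_n)\\\ell_n(w_{n+1})&\ell_{n+1}(w_{n+1})\end{pmatrix}=\begin{pmatrix}0&\omega_n\\-\omega_n&0\end{pmatrix}.
\]
For $n=0$ this is the definition. Passing from $n-1$ to $n$ replaces the left side $M$ by $CMC^t$, where $C=\left(\begin{smallmatrix}0&1\\-\Phi_n&a_p\end{smallmatrix}\right)$, and this multiplies an alternating matrix by $\det C=\Phi_n$.

Thus $\ell_n(fw_{n-1}+gw_n)=f\omega_{n-1}$ for $f,g\in\Lambda$ and $n\geq1$. If $N_{n-1}=\Lambda w_{n-1}+\Lambda w_n$, then \eqref{N} gives $N_n=\Lambda\Phi_nw_{n-1}+\Lambda w_n$, which is $\Lambda w_n+\Lambda w_{n+1}$ by \eqref{R}. The last assertion follows because $N_n\subset\gm^{\lfloor n/2\rfloor}H$.
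\end{proof}

\section{The Main Argument}\label{ideas}

We now assume the hypothesis of the Main Theorem. The Cassels--Tate pairing gives $e_n^{\bar\eta}=e_n^\eta$. Also $r_\infty^{\bar\eta}=r_\infty^\eta$, because the rational representation $E(K_\infty)\otimes\Q$ of $\Delta$ is self-dual. We drop the superscript from these numbers and from $\mu_*^\eta$ and $\lambda_*^\eta$.

\subsection{A chain of submodules measures the \v{S}afarevi\v{c}-Tate group}

\begin{definition}
Let $S=\Sel(E/K_\infty)^{\bar\eta}$ and $\X=S^\vee$. Let $x_n\in\X$ be the image of $w_n$ under the map $H\to\X$ dual to localization at $p$, and put
\begin{equation}\label{U}
U_n=\omega_n\X+\Lambda x_n+\Lambda x_{n+1}.
\end{equation}
\end{definition}

The $x_n$ satisfy \eqref{R}, so the $U_n$ decrease. Let $x_1'\in\X$ be the image of $X^{-\delta_\sharp}w_1$. Dualizing Definition \ref{signed} and using Proposition \ref{generators}(a), we get
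\begin{equation}\label{signedquotients}
\X_\flat^\eta=\X/\Lambda x_0,\qquad\X_\sharp^\eta=\X/\Lambda x_1',\qquad x_1=X^{\delta_\sharp}x_1'.
\end{equation}

\begin{proposition}\label{control}
The $\Lambda$-module $\X$ is finitely generated and is not torsion. For large $n$, the $\Z_p$-rank of $\X/U_n$ is $r_\infty$, and $\#(U_{n-1}/U_n)=p^{e_n-e_{n-1}}$.
\end{proposition}

\begin{proof}
Let $\Q_\Sigma$ be the maximal extension of $\Q$ unramified outside $p$, $\infty$ and the bad primes of $E$. For $n\leq\infty$, the group $\Sel(E/K_n)$ consists of the classes in $H^1(\Q_\Sigma/K_n,A)$ that vanish at the bad places and lie in $\Eh(k_n)\otimes\Q_p/\Z_p$ at $p$. For $S$ the condition at $p$ is vacuous, because $\bigcap_nN_n=0$. Since $A(k_\infty)=0$, restriction identifies $H^1(\Q_\Sigma/K_n,A)$ and $H^1(k_n,A)$ with the $\Gamma^{p^n}$-invariants of the corresponding groups at infinite level. In particular $S^\Gamma$ is cofinitely generated over $\Z_p$, so $\X$ is finitely generated by Nakayama's lemma.

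The field $\Q_n$ has $p^n$ real places, and complex conjugation has eigenvalues $1$ and $-1$ on $T\otimes\eta$. By the global Euler characteristic formula,
\[
H^1(\Q_\Sigma/K_n,A)^{\bar\eta}=H^1(\Q_\Sigma/\Q_n,A\otimes\eta)
\]
therefore has $\Z_p$-corank at least $p^n$. A subgroup of finite index lies in $S$, since $H^1(K_{n,v},A)$ is finite for $v\nmid p$. So $\X/\omega_n\X$ has $\Z_p$-rank at least $p^n$ for every $n$, and $\X$ is not torsion.

Let $S_n=(\X/U_n)^\vee\subset S$. By Proposition \ref{generators}(b), it consists of the classes in $H^1(\Q_\Sigma/K_n,A)^{\bar\eta}$ that lie in $\Eh(k_n)\otimes\Q_p/\Z_p$ at $p$ and vanish at the bad places of $K_\infty$. There are finitely many such places $v$. Put $B=\bigoplus_vA(K_{\infty,v})$. Once $n$ is so large that no bad place splits in $K_\infty/K_n$, inflation-restriction gives an exact sequence
\[
0\to\Sel(E/K_n)^{\bar\eta}\to S_n\to H^1(\Gamma^{p^n},B)\cong B/\omega_nB.
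\]
The last group is finite, being a subgroup of $\bigoplus_vH^1(K_{n,v},A)$. Corestriction maps this sequence to the one at level $n-1$. On the last term it is the projection $B/\omega_nB\to B/\omega_{n-1}B$, which is bijective for large $n$ because $B$ is an artinian $\Z_p$-module. Hence the finite index $[S_n:\Sel(E/K_n)^{\bar\eta}]$ is eventually non-increasing, and so is eventually equal to a constant $t$.

The groups $(E(K_n)\otimes\Q_p/\Z_p)^{\bar\eta}$ form an increasing chain of divisible subgroups of $S$ of bounded corank. For large $n$ they all equal one group $D$, of corank $r_\infty$, and then $[S_n:D]=tp^{e_n}$. So $S_n$ has corank $r_\infty$ and $[S_n:S_{n-1}]=p^{e_n-e_{n-1}}$ for large $n$. Dualizing finishes the proof.
\end{proof}

\subsection{One power series measures each step of the chain}

For a finitely generated $\Lambda$-module $M$, let $\cha M$ be its characteristic series, defined up to a unit, with $\cha M=0$ if $M$ is not torsion. The ring $\Lambda/\Phi_n\cong\Z_p[\zeta_{p^n}]$ is a discrete valuation ring with uniformizer $X$ and residue field $\mathbb{F}_p$. Let $v_n(f)$ be the valuation of the image of $f\in\Lambda$ in it. Thus $v_n(X)=1$ and $v_n(p)=d_n$. If $f\neq0$ has Iwasawa invariants $\mu(f)$ and $\lambda(f)$, then
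\begin{equation}\label{weierstrass}
v_n(f)=d_n\mu(f)+\lambda(f)\qquad\text{whenever }\lambda(f)<d_n.
\end{equation}

\begin{proposition}[Step Proposition]\label{step}
Let $\X$ be any finitely generated $\Lambda$-module that is not torsion. Let $x_n\in\X$ satisfy \eqref{R}, and define $U_n$ by \eqref{U}. Suppose that $\X/U_n$ has the same $\Z_p$-rank $r$ for all large $n$. Then:
\begin{enumerate}
\item[(a)] For large $n$, we have $\ord_p\#(U_{n-1}/U_n)=v_n\bigl(\cha(\X/\Lambda x_n)\bigr)-r<\infty$.
\item[(b)] There is a $\Lambda$-linear map $\theta:\X\to\Lambda$ such that $\theta(x)=\cha(\X/\Lambda x)$, up to a unit, for every $x\in\X$.
\end{enumerate}
\end{proposition}

We postpone the proof to Section \ref{proofofstep}. Because of (b), we need to solve \eqref{R} in $\Lambda$.

\begin{lemma}\label{solve}
There are $y_n,y_n'\in\Lambda$ such that every solution of \eqref{R} satisfies
\[
t_n=\begin{cases}y_nt_1+a_py_n't_0&\text{for odd }n,\\y_nt_0+a_py_n't_1&\text{for even }n,\end{cases}
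\]
and such that $v_n(y_n)=q_n$ and $v_n(py_n')=q_{n+1}$ for $n\geq2$.
\end{lemma}

\begin{proof}
The formula for $t_n$ holds by induction if we put $y_0=y_1=1$, $y_0'=y_1'=0$, and
\[
y_{n+1}=a_p^2y_n'-\Phi_ny_{n-1},\qquad y_{n+1}'=y_n-\Phi_ny_{n-1}'.
\]
We have $q_0=q_1=0$, and for $n\geq1$ we have $q_{n+1}=q_{n-1}+d_n$, $q_n<d_n$ and $\Phi_n\equiv X^{d_n}\pmod p$. So $y_n\equiv\pm X^{q_n}\pmod p$ by induction, and then $y_{n+1}'\equiv\pm X^{q_n}$ modulo $(p,X^{d_n})$. For $n\geq2$, the series $y_n$ and $y_n'$ thus have $\mu$-invariant $0$ and $\lambda$-invariants $q_n$ and $q_{n-1}$. Now apply \eqref{weierstrass}.
\end{proof}

\subsection{The $\sharp/\flat$-Selmer groups determine that power series: Main Theorem}

\begin{proof}[Proof of Main Theorem \ref{main}]
By Proposition \ref{control}, the Step Proposition applies with $r=r_\infty$. It gives
\begin{equation}\label{growth}
e_n-e_{n-1}=v_n(\theta(x_n))-r_\infty\qquad\text{for large }n.
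\end{equation}
In particular, $\theta(x_n)\neq0$ for large $n$. Put $f_\flat=\theta(x_0)$ and $f_\sharp=\theta(x_1)$. By \eqref{signedquotients}, $f_*=X^{\delta_*}\cha\X_*^\eta$ for both symbols. So $f_*=0$ if $\mu_*=\infty$, and otherwise $v_n(f_*)=d_n\mu_*+\lambda_*+\delta_*$ for large $n$.

Let $(s,s')=(\sharp,\flat)$ for odd $n$ and $(s,s')=(\flat,\sharp)$ for even $n$. Since $\theta$ is linear, the $\theta(x_n)$ satisfy \eqref{R}, and Lemma \ref{solve} gives
\begin{equation}\label{twoterms}
\theta(x_n)=y_nf_s+a_py_n'f_{s'}.
\end{equation}
If $a_p=0$, then $f_s\neq0$ and $v_n(\theta(x_n))=q_n+v_n(f_s)$. As $q_n=q_n^s$, the theorem follows from \eqref{growth}.

If $a_p\neq0$, then $\ord_p(a_p)=1$ by the Hasse bound. The two terms of \eqref{twoterms} then have valuations $q_n^s+v_n(f_s)$ and $q_n^{s'}+v_n(f_{s'})$, which are not both infinite. Divided by $d_n$, these are
\[
\mu_s+\frac{p}{p^2-1}+o(1)\qquad\text{and}\qquad\mu_{s'}+\frac{p^2}{p^2-1}+o(1).
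\]
The two fractions differ by $p/(p+1)$, which lies strictly between $0$ and $1$. So for large $n$, the first valuation is strictly smaller if $\mu_s\leq\mu_{s'}$, and the second is strictly smaller if $\mu_{s'}<\mu_s$. This is the rule by which $*$ was chosen. Hence $f_*\neq0$ and $v_n(\theta(x_n))=q_n^*+v_n(f_*)$, and we conclude by \eqref{growth}.
\end{proof}

\section{Proof of the Step Proposition}\label{proofofstep}

\subsection{One more relation gives a square matrix}

By \eqref{R} we have $\Lambda x_n+\Lambda x_{n+1}=\Lambda x_n+\Lambda\Phi_nx_{n-1}$, and so
\begin{equation}\label{key}
U_n=\Phi_nU_{n-1}+\Lambda x_n.
\end{equation}
The $U_n$ decrease, and their intersection is zero since $U_n\subset\gm^{\lfloor n/2\rfloor}\X$. Hence they eventually meet the maximal finite submodule of $\X$ trivially. Take $n$ so large that $U_{n-1}$ has no nonzero finite submodule, that $\X/U_{n-1}$ and $\X/U_n$ both have $\Z_p$-rank $r$, and that $d_n>r$. These two quotients are finitely generated over $\Z_p$, so $U_{n-1}/U_n$ is finite.

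Let $\rho\geq1$ be the $\Lambda$-rank of $\X$, which is also that of $U_{n-1}$. Having no nonzero finite submodule, $U_{n-1}$ has positive depth over the two-dimensional regular local ring $\Lambda$. By the Auslander--Buchsbaum formula, it has a resolution
\[
0\to\Lambda^{m-\rho}\to\Lambda^m\to U_{n-1}\to0.
\]
Therefore $W=U_{n-1}/\Lambda x_n$ has a presentation with $m$ generators and $m-\rho+1$ relations. By \eqref{key},
\[
W/\Phi_nW=U_{n-1}/U_n.
\]
Reducing modulo $\Phi_n$ thus gives a presentation of a finite module over the discrete valuation ring $\Lambda/\Phi_n$. Such a presentation has at least as many relations as generators. So $\rho=1$, the presentation matrix of $W$ is square, and its determinant $g$ satisfies
\[
v_n(g)=\ord_p\#(U_{n-1}/U_n)<\infty.
\]
In particular $g\neq0$, so $W$ is torsion and $\cha W=g$. Now consider the exact sequence
\[
0\to W\to\X/\Lambda x_n\to\X/U_{n-1}\to0.
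\]
The characteristic series $h$ of the last module is a distinguished polynomial of degree $r$, so $v_n(h)=r$ by \eqref{weierstrass}. As $\cha(\X/\Lambda x_n)=gh$, this proves (a).

\subsection{In rank one, the characteristic series is linear}

We have just seen that $\X$ has rank one. Its quotient by the torsion submodule $\X_{\mathrm{tors}}$ is therefore isomorphic to a nonzero ideal $I$ of $\Lambda$. After dividing by a greatest common divisor, we may assume that $I$ lies in no prime of height one, so that $\Lambda/I$ is finite. Let $j:\X\to I$ be the resulting surjection, and put
\[
\theta=\cha(\X_{\mathrm{tors}})\cdot j.
\]
If $x$ is torsion, then $\theta(x)=0$ and $\X/\Lambda x$ is not torsion. Otherwise there is an exact sequence
\[
0\to\X_{\mathrm{tors}}\to\X/\Lambda x\to I/\Lambda j(x)\to0,
\]
whose last term has finite index in $\Lambda/\Lambda j(x)$. In both cases $\cha(\X/\Lambda x)=\theta(x)$. This proves (b).\qed

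\section{Relation to the work of Perrin-Riou, Pollack, Kobayashi and Sprung}\label{relation}

The closest antecedent of our method is Pollack's algebraic proof \cite{pollack} of Kurihara's theorem. He takes $\eta=1$ and assumes that $\Sel(E/\Q)=0$ and that $p$ divides no Tamagawa number. Then $\X\cong\Lambda$, and he presents the dual Selmer group at level $n$ as the quotient of $\Lambda/\omega_n$ by two elements coming from $c_n$ and $c_{n-1}$. In our notation, this is a case in which $f_\sharp$ and $f_\flat$ are units, and the Main Theorem becomes Kurihara's formula $e_n-e_{n-1}=q_n$.

The idea of mapping local points into the dual Selmer group goes back to Perrin-Riou's construction of an algebraic $p$-adic $L$-function \cite{pr90}. Proposition \ref{control} is a form of the resulting control theorem, which appears with a bounded error term in \cite[Theorem 3.1]{iovitapollack}. Our two lemmas are also known in substance, and we proved them to keep the argument complete. For $\eta=1$, Lemma \ref{image} is due to Kurihara and Pollack \cite[Proposition 1.2]{kuriharapollack} when $a_p=0$, and is proved for general $a_p$ in \cite[\S4]{isiklei}. Its counterpart at finite level is \cite[Proposition 4.7]{sprung}. The valuations in Lemma \ref{solve} and the comparison of the two terms of \eqref{twoterms} are those of \cite[\S4.1]{sprung}; see also \cite[\S5]{pr03}. Computing such valuations modulo $p$ follows \cite{kurihara} and \cite[\S5]{pollack}.

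What we add is the Step Proposition, together with the generators $w_n$ through which it applies. It allows arbitrary torsion in $\X$ and arbitrary Mordell--Weil rank.

The earlier proofs of the general formula in terms of signed Selmer groups follow \cite[\S10]{kobayashi}. This is true of \cite{sprung} and of the extensions to other settings in \cite{llz,leilim,isiklei}. In that method, the Poitou--Tate sequence separates the fine Selmer group from a local cokernel. One then needs the structure of the global Iwasawa cohomology of $T$, a control theorem for the fine Selmer group, and a comparison of the global classes at level $n$ with the universal norms. Next one computes the Kobayashi rank of the local cokernel. In \cite{sprung} this is the Modesty Proposition, whose proof occupies Section 4 there and involves an auxiliary unit and several auxiliary inverse systems. A second Poitou--Tate sequence finally recombines the pieces into $\cha\X_*^\eta$. Here Proposition \ref{control} and the Step Proposition take the place of all these steps, and $\X_\flat^\eta$ and $\X_\sharp^\eta$ enter directly, as the initial values of the recurrence.

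\begin{thebibliography}{99}

\bibitem{iovitapollack} A. Iovita and R. Pollack, \emph{Iwasawa theory of elliptic curves at supersingular primes over $\Z_p$-extensions of number fields}, J. reine angew. Math. \textbf{598} (2006), 71--103.

\bibitem{isiklei} E. I\c{s}{\i}k and A. Lei, \emph{On the growth of Tate--Shafarevich groups of $p$-supersingular abelian varieties of $\mathrm{GL}_2$-type over $\Z_p$-extensions of number fields}, arXiv:2510.11511.

\bibitem{kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem{kobayashi} S. Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003), 1--36.

\bibitem{kurihara} M. Kurihara, \emph{On the Tate Shafarevich groups over cyclotomic fields of an elliptic curve with supersingular reduction I}, Invent. Math. \textbf{149} (2002), 195--224.

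\bibitem{kuriharapollack} M. Kurihara and R. Pollack, \emph{Two $p$-adic $L$-functions and rational points on elliptic curves with supersingular reduction}, in $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. \textbf{320} (2007), 300--332.

\bibitem{leilim} A. Lei and M. F. Lim, \emph{Mordell--Weil ranks and Tate--Shafarevich groups of elliptic curves with mixed-reduction type over cyclotomic extensions}, arXiv:1911.10643.

\bibitem{llz} A. Lei, D. Loeffler and S. L. Zerbes, \emph{On the asymptotic growth of Bloch--Kato--Shafarevich--Tate groups of modular forms over cyclotomic extensions}, Canad. J. Math. \textbf{69} (2017), 826--850.

\bibitem{mazur} B. Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972), 183--266.

\bibitem{milne} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

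\bibitem{nasybullin} A. G. Nasybullin, \emph{Elliptic curves with supersingular reduction over $\Gamma$-extensions} (Russian), Uspehi Mat. Nauk \textbf{32} (1977), 221--222.

\bibitem{pr90} B. Perrin-Riou, \emph{Th\'eorie d'Iwasawa $p$-adique locale et globale}, Invent. Math. \textbf{99} (1990), 247--292.

\bibitem{pr03} B. Perrin-Riou, \emph{Arithm\'etique des courbes elliptiques \`a r\'eduction supersinguli\`ere en $p$}, Experiment. Math. \textbf{12} (2003), 155--186.

\bibitem{pollack} R. Pollack, \emph{An algebraic version of a theorem of Kurihara}, J. Number Theory \textbf{110} (2005), 164--177.

\bibitem{rohrlich} D. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.

\bibitem{pair} F. Sprung, \emph{Iwasawa theory for elliptic curves at supersingular primes: A pair of main conjectures}, J. Number Theory \textbf{132} (2012), 1483--1506; arXiv:0903.3419.

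\bibitem{sprung} F. Sprung, \emph{The \v{S}afarevi\v{c}-Tate group in cyclotomic $\Z_p$-extensions at supersingular primes}, J. reine angew. Math. \textbf{681} (2013), 199--218; arXiv:1106.1936.

\bibitem{washington} L. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics \textbf{83}, Springer, 1997.

\end{thebibliography}

\end{document}
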